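\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\re}{Re}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\title{From Mestre--Nagao sums to the Riemann hypothesis and back}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an elliptic curve $E/\Q$ with Frobenius traces $a_p$ and analytic rank $r$, put
\[
S(x)=\frac1{\log x}\sum_{p\le x}\frac{a_p\log p}{p}.
\]
Kim and Murty showed that if $S(x)$ converges, then $L_E(s)$ satisfies the Riemann hypothesis and the limit is $1/2-r$. We reach the same conclusion from a weaker hypothesis which is equivalent to the Riemann hypothesis: convergence outside a union of intervals $[x_j,y_j]$ with $\sum_j(\log (y_j/x_j))^\alpha<\infty$ for every $\alpha>0$. The same equivalence holds for the original Birch and Swinnerton-Dyer asymptotic. A single exponent $\alpha<1$ already excludes zeros with $\re s>1+\alpha/(1+\alpha)$. The conclusion of Kim and Murty also follows from convergence along an arbitrarily sparse sequence of intervals $[X_n,(1+\eta)X_n]$.
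\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E/\Q$ with minimal discriminant $\Delta_E$. When $p\nmid\Delta_E$, the reduction of $E$ at $p$ has $N_p=p+1-a_p$ points, and $|a_p|\le2\sqrt p$ by Hasse's theorem. At the other primes $a_p\in\{0,\pm1\}$. Because $E$ is modular \cite{Wiles,BCDT}, the Euler product
\[
L_E(s)=\prod_{p\mid\Delta_E}(1-a_pp^{-s})^{-1}\prod_{p\nmid\Delta_E}(1-a_pp^{-s}+p^{1-2s})^{-1}
\]
continues to an entire function with a functional equation under $s\mapsto2-s$. Let $r$ be its order of vanishing at $s=1$. The Riemann hypothesis for $L_E(s)$ says that there is no zero with $\re s>1$. (A proof of the Riemann hypothesis for $\zeta(s)$ and Dirichlet $L$-functions has recently been announced; see \cite{RHaccount} and \cite[\S4]{Criteria}. We know of no such result for $L_E(s)$, and we use none.)

Birch and Swinnerton-Dyer \cite{BSD} predicted that $r$ is the rank of $E(\Q)$. In its original form, their conjecture says that
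\begin{equation}\label{OBSD}
\prod_{\substack{p\le x\\ p\nmid\Delta_E}}\frac{N_p}{p}\sim C(\log x)^{g}
\end{equation}
with $C>0$ and $g=\operatorname{rank}E(\Q)$. Goldfeld \cite{Goldfeld} proved that \eqref{OBSD} forces both $g=r$ and the Riemann hypothesis for $L_E(s)$. Write $-L_E'(s)/L_E(s)=\sum c_n\Lambda(n)n^{-s}$. Kuo and Murty \cite{KuoMurty} and Conrad \cite{Conrad} showed that an asymptotic of the form \eqref{OBSD} amounts to the estimate $\sum_{n\le x}c_n\Lambda(n)=o(x\log x)$, whereas the Riemann hypothesis is only known to give $O(x\log^2x)$.

Kim and Murty \cite{KM} considered the Mestre--Nagao sum
\[
S(x)=\frac{A(x)}{\log x},\qquad A(x)=\sum_{p\le x}\frac{a_p\log p}{p}.
\]
Their main theorem is that if $\lim S(x)$ exists, then the Riemann hypothesis holds for $L_E(s)$ and the limit is $1/2-r$. They also showed that their hypothesis is as strong as \eqref{OBSD} with $g=r$. In the other direction, Sheth \cite{Sheth} used a method of Gallagher \cite{Gallagher} to show that the Riemann hypothesis gives \eqref{OBSD}, with $g=r$, outside a set of finite logarithmic measure.

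These two directions do not meet. The Riemann hypothesis produces an exceptional set, while the arguments of Goldfeld and of Kim and Murty use every large $x$. If there is a zero off the line, then $S(x)$ can be as large as a power of $x$, so even a very small exceptional set cannot be ignored in a Mellin transform.

Our aim is to make the two directions meet. For $0<\alpha\le1$ and $B\subset\R$, let $H_\alpha(B)$ be the infimum of $\sum_j|I_j|^\alpha$ over all countable covers of $B$ by bounded intervals $I_j$. For $\cB\subset[2,\infty)$ put
\[
m_\alpha(\cB)=H_\alpha(\{\log x:x\in\cB\}).
\]
Thus $m_1$ is logarithmic measure, and it is finite whenever some $m_\alpha$ is. We say that $\cB$ has \emph{dimension zero} if $m_\alpha(\cB)<\infty$ for every $\alpha\in(0,1]$.

We prove in Theorem~\ref{thm:equiv} that \emph{the Riemann hypothesis holds for $L_E(s)$ if and only if $S(x)$ converges outside a set of dimension zero, and that the limit is then $1/2-r$}. The same equivalence holds for \eqref{OBSD}. So the original conjecture, read outside a set of dimension zero, is exactly the Riemann hypothesis for $L_E(s)$ together with $r=\operatorname{rank}E(\Q)$.

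Larger exceptional sets still give a zero-free half-plane. If $0<\alpha<1$ and $S(x)$ is bounded outside a set with $m_\alpha<\infty$, then
\begin{equation}\label{halfplane}
L_E(s)\neq0\qquad\text{for}\quad\re s>1+\frac{\alpha}{1+\alpha}
\end{equation}
(Corollary~\ref{cor:halfplane}). We do not reach the endpoint $\alpha=1$. Section~4 shows that, for Euler products subject only to Hasse's inequality, holomorphy and the density hypothesis, no fixed $\alpha>0$ gives the Riemann hypothesis.

The zero-free regions come from a local statement, Theorem~\ref{thm:local}: a zero off the line makes $S(x)$ large in \emph{every} interval $[X,(1+\eta)X]$ with $X$ large, even after any set with small $m_\alpha$ is deleted. For $\zeta(s)$, the power sum method of Tur\'an, Pintz and Schlage-Puchta finds large values of the error term in $[X,X^{1+\e}]$, with explicit dependence on the zero \cite{SP}. Lower bounds for the Lebesgue measure of sets of large values are studied in \cite{MM}, and criteria from one-sided bounds for prime sums on long ranges in \cite{Criteria}.

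We use only the explicit formula and the sparsity of the zeros off the line. After smoothing, $A(e^u)$ is close to an exponential polynomial $P$ with few terms, so every matrix $(P(u+y_i-y_j))$ has small rank. Its diagonal entry $P(u)$ is therefore controlled by the other entries, and we choose the $y_i$ at random so that these avoid the exceptional set. Repeating this from fine scales to coarse ones removes the exceptional set. The rank inequality is well known \cite{Alon}, and random selection followed by deletion is used to avoid fractal patterns in \cite{DPZ}.

\section{Preliminaries}

Nontrivial zeros of $L_E(s)$ are written $\rho=\beta+i\gamma$ and counted with multiplicity. There are $O(\log T)$ of them with $T\le|\gamma|\le T+1$, for $T\ge2$ \cite[Proposition 5.7]{IK}. We need three further facts. The first is the truncated explicit formula: for $T\ge x\ge4$,
\[
\sum_{n\le x}\frac{c_n\Lambda(n)}{n}=-r\log x-\sum_{\substack{\rho\ne1\\|\gamma|\le T}}\frac{x^{\rho-1}}{\rho-1}+O(1)
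\]
(let $s\to1$ in \cite[Theorem 2.3]{Sheth}). The second is the Rankin--Selberg estimate
\begin{equation}\label{RS}
\sum_{p\le y}\frac{a_p^2\log p}{p^2}=\log y+O(1);
\end{equation}
see \cite[\S\S5.6, 5.12]{IK}. Since $|c_n|\le2\sqrt n$, $c_p=a_p$, and $c_{p^2}=a_p^2-2p$ for $p\nmid\Delta_E$, these two facts give
\begin{equation}\label{explicit}
A(x)=\Big(\frac12-r\Big)\log x-\sum_{\substack{\rho\ne1\\|\gamma|\le T}}\frac{x^{\rho-1}}{\rho-1}+O(1)\qquad(T\ge x\ge4).
\end{equation}

The third fact is a density estimate. If $N(\sigma,T)$ counts the zeros with $\beta\ge\sigma$ and $|\gamma|\le T$, then for fixed $1<\sigma<3/2$ and $T\ge1$,
\begin{equation}\label{density}
N(\sigma,T)\ll T^{1-\delta}\qquad\text{for every fixed }\ 0<\delta<\frac{\sigma-1}{2-\sigma}.
\end{equation}
This is the classical bound of Ingham type, shifted to our normalisation. For arbitrary level it is contained in \cite[Theorem 4.2]{Cossaboom}. For Theorem~\ref{thm:equiv} any $\delta=\delta(\sigma)>0$ would do, for instance the one in \cite{BLTZ}.

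Take $T=x^{1/\delta}$ in \eqref{explicit}. The zeros with $\beta\le\sigma$ contribute $O(x^{\sigma-1}\log^2x)$. By \eqref{density}, the series over $\beta>\sigma$ converges absolutely, and its tail is $O(x^{1/2}T^{-\delta})=O(1)$. Hence
\begin{equation}\label{offline}
A(x)=-\sum_{\beta>\sigma}\frac{x^{\rho-1}}{\rho-1}+O(x^{\sigma-1}\log^2x).
\end{equation}

The rest of this section concerns series of this kind. We write $\|F\|_W$ for the norm in $L^2(W)$, and $\widehat w(z)=\int w(v)e^{-zv}\,dv$, so that convolution with $w$ multiplies $e^{\lambda v}$ by $\widehat w(\lambda)$. The first lemma is classical; compare \cite{LK}.

\begin{lemma}\label{lem:isolate}
Let $\Sigma\subset\{|\re z|\le1\}$ satisfy $\sum_{\lambda\in\Sigma}(1+|\lambda|)^{-1}<\infty$, and let $\lambda_0\in\Sigma$. Every neighbourhood of $0$ contains the support of a smooth function $w$ with $\widehat w(\lambda_0)\ne0$ and $\widehat w(\lambda)=0$ for all other $\lambda\in\Sigma$.
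\end{lemma}

\begin{proof}
For $\lambda=\xi+i\gamma$ with $\gamma\neq0$, put $t=\pi/|\gamma|$. The probability measure on $\{0,t\}$ with weights proportional to $1$ and $e^{\xi t}$ has transform zero at $\lambda$. Convolve these measures over all $\lambda\in\Sigma$ with $|\gamma|>T_0$, and then convolve with a narrow smooth probability density. For large $T_0$ the result is a smooth probability density supported so close to $0$ that its transform is nonzero at $\lambda_0$. Now apply $d/dv-\lambda$ for each of the finitely many remaining $\lambda\ne\lambda_0$.
\end{proof}

An \emph{exponential polynomial of order at most $N$} is a finite sum $\sum p_\lambda(v)e^{\lambda v}$, with polynomials $p_\lambda$ satisfying $\sum(1+\deg p_\lambda)\le N$. Its translates span a space of dimension at most $N$. The next lemma prevents such a function from concentrating where a maximal function is large.

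\begin{lemma}\label{lem:fill}
There is an absolute constant $C_0$ with the following property. Let $0<\theta<1$ and $Q>0$, let $\mu$ be a positive Borel measure on $\R$ of mass at most $1/Q$, and put
\[
M(u)=\sup_{t>0}\,t^{-\theta}\mu([u-t,u+t]).
\]
Let $0<4\ell\le R\le1$ and $1\le\tau\le\tau'$, and suppose that $\kappa=C_0(\tau/\tau')\log(1/\ell)\le1$. Let $\Omega=\{M>\tau'\}$, and let $V$ be a compact set such that
\begin{equation}\label{Vhyp}
\mu([u-t,u+t])\le2\tau t^\theta\qquad(u\in V,\ t\ge\ell).
\end{equation}
Then every exponential polynomial $P$ of order at most $N\le QR\ell^{\theta-1}/32$ satisfies
\[
\int_{V\cap\Omega}|P|^2\le\kappa\int_{(V+[-R/2,R/2])\setminus\Omega}|P|^2 .
\]
\end{lemma}

\begin{proof}
Implied constants in this proof are absolute.

\emph{Step 1: covering $\Omega$.} By Vitali's lemma there are countably many disjoint closed intervals $J$, with half-lengths $t_J$, such that $\mu(J)>\tau't_J^\theta$ and the concentric dilates $5J$ cover $\Omega$. Let $u\in V$ and $s\ge\ell$. If $5J$ meets $[u-s,u+s]$, then all of $J$ lies within $7\max(s,t_J)$ of $u$. Since $\tau'\ge14\tau$ for large $C_0$, \eqref{Vhyp} forces
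\begin{equation}\label{small}
t_J<s,
\end{equation}
and then shows that the sum of $t_J^\theta$ over all such $J$ is at most $14(\tau/\tau')s^\theta$.

Put $s_i=(R/4)2^{-i/(1-\theta)}$, and let $m\ge0$ be the largest index with $s_m\ge\ell$. Then
\[
s_{i+1}\le s_i/2,\qquad 2^{j-i}=(s_i/s_j)^{1-\theta},\qquad m+1\ll\log(1/\ell).
\]
Put $q=\lceil Qs_0^\theta\rceil$, $q_0=q-1$, and $q_i=1$ for $i\ge1$. Let $\cJ_i(u)$ be the set of $J$ such that $5J$ meets $[u-4s_i,u+4s_i]$. We have
\begin{equation}\label{packing}
q_i\sum_{J\in\cJ_i(u)}\Big(\frac{t_J}{s_i}\Big)^\theta\ll\frac{\tau}{\tau'}\qquad(u\in V,\ 0\le i\le m).
\end{equation}
For $i\ge1$ this was just proved. For $i=0$ it follows from $q_0\le Qs_0^\theta$ and $\sum_Jt_J^\theta\le1/(Q\tau')$.

\emph{Step 2: random points.} Consider the words $\omega=(\omega_0,\dots,\omega_m)$ with $\omega_0\in\{1,\dots,q\}$ and $\omega_i\in\{1,2\}$ for $i\ge1$. Their number is
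\[
n=q2^m\ge\tfrac12Qs_0^\theta(s_0/\ell)^{1-\theta}=\tfrac18QR\ell^{\theta-1}\ge4N.
\]
Let the $\xi_{i,a}$ be independent random variables, with $\xi_{i,a}$ uniform on $[0,s_i]$, and put $y_\omega=\sum_i\xi_{i,\omega_i}$. Say that $\omega'$ leaves $\omega$ at level $i$ if $i$ is the first place where they differ. There are $q_i2^{m-i}$ such words $\omega'$. For each of them, $y_\omega-y_{\omega'}$ lies in $[-2s_i,2s_i]$ and has a density bounded by $1/s_i$.

Fix $u\in V$. Call $\omega$ \emph{spoiled} if $u+y_\omega-y_{\omega'}\in\Omega$ for some $\omega'\ne\omega$. Given $\omega$, $i$ and $J\in\cJ_i(u)$, we bound the probability that $u+y_\omega-y_{\omega'}\in5J$ for some $\omega'$ leaving $\omega$ at level $i$. By \eqref{small} there is a largest $j\in[i,m]$ with $4s_j>t_J$. The levels beyond $j$ change $y_\omega-y_{\omega'}$ by at most $t_J$. So the part of this difference coming from the levels up to $j$ must lie in a fixed interval of length $12t_J$. This part depends only on $(\omega'_0,\dots,\omega'_j)$, and it too has a density bounded by $1/s_i$. The number of choices for $(\omega'_0,\dots,\omega'_j)$ is $q_i2^{j-i}\le4q_i(s_i/t_J)^{1-\theta}$. The probability in question is therefore at most $48q_i(t_J/s_i)^\theta$.

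Summing over $J$ and $i$ by \eqref{packing}, we find that $\omega$ is spoiled with probability $\ll(m+1)\tau/\tau'$. This is at most $1/4$ if $C_0$ is large. By Markov's inequality, with probability at least $1/2$ the number $n'$ of unspoiled words is at least $n/2$.

\emph{Step 3: rank.} Suppose that $n'\ge n/2$. The matrix $(P(u+y_\omega-y_{\omega'}))$, indexed by the unspoiled words, has rank at most $N\le n'/2$ and trace $n'P(u)$. For any complex matrix, the Cauchy--Schwarz inequality for the singular values bounds the squared modulus of the trace by the rank times the sum of the squared moduli of the entries. Thus
\[
n'^2|P(u)|^2\le\frac{n'}2\big(n'|P(u)|^2+\Xi\big),\qquad
\Xi=\sum_{\omega\ne\omega'}\big(|P|^2\mathbf 1_{\R\setminus\Omega}\big)(u+y_\omega-y_{\omega'}),
\]
where the last sum is over all pairs of distinct words. So $|P(u)|^2\le2\Xi/n$ with probability at least $1/2$. Taking the expectation of $\Xi$, and using $2^{m-i}\le(s_i/\ell)^{1-\theta}$, we get
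\begin{equation}\label{pointwise}
|P(u)|^2\le4\ell^{\theta-1}\sum_{i=0}^m\frac{q_i}{s_i^\theta}\int_{[u-2s_i,u+2s_i]\setminus\Omega}|P(v)|^2\,dv\qquad(u\in V).
\end{equation}

\emph{Step 4: integration.} Fix $v$ and $i$, and suppose that the set $\{u\in V\cap\Omega:|u-v|\le2s_i\}$ contains a point $u'$. It is covered by those $5J$ with $J\in\cJ_i(u')$ that meet $V$, and these have $t_J<\ell$ by \eqref{small}. Its measure is therefore at most $10\ell^{1-\theta}\sum_{J\in\cJ_i(u')}t_J^\theta$. Now integrate \eqref{pointwise} over $V\cap\Omega$ and apply \eqref{packing}. Each $|P(v)|^2$ receives a weight $\ll(m+1)\tau/\tau'$, and only points $v\notin\Omega$ within $2s_0=R/2$ of $V$ occur. This proves the lemma.
\end{proof}

We now iterate Lemma~\ref{lem:fill} over all scales.

\begin{theorem}\label{thm:remez}
Let $0<\alpha<\delta<1$ and $0<h\le1$. Let $\Sigma\subset\{|\re z|\le1\}$ have $O(T^{1-\delta})$ elements of modulus at most $T$, for $T\ge1$. There are a smooth probability density $\Phi$, supported in any prescribed neighbourhood of $0$, and a number $U_0$, such that the following holds. Let $U\ge U_0$, let $d\ge1$ be an integer, and let
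\[
F(v)=\sum_{\lambda\in\Sigma}p_\lambda(v)e^{\lambda v},\qquad\deg p_\lambda<d,\qquad
\|F\|_*:=\sum_{\lambda\in\Sigma}\sum_{j\ge0}\max_{|v|\le1}|p_\lambda^{(j)}(v)|<\infty .
\]
Then, for every measurable $B\subset\R$ with $H_\alpha(B)<1/(dU)$,
\[
\|F*\Phi\|_{[-h/2,h/2]}\le2\|F\|_{[-h,h]\setminus B}+e^{-U}\|F\|_* .
\]
\end{theorem}

\begin{proof}
Fix $\theta\in(\alpha,\delta)$, and then $\e>0$ so small that
\begin{equation}\label{eps}
(1+\e)^2(1-\delta)+\e(1+\e)<1-\theta,\qquad\e(1+\e)<\theta-\alpha .
\end{equation}
For $k\ge0$ put
\[
\ell_k=\ell_0^{(1+\e)^k},\qquad R_k=\ell_k^{\e},\qquad\tau_k=\ell_k^{-\e^2}.
\]
We first take $\ell_0$ small and then $U_0$ large, both independently of $d$, $F$ and $B$. In particular, we assume that $R_0\le h/2$ and that, for $k\ge1$,
\[
\ell_k\le\ell_{k-1}/2,\qquad4\ell_{k-1}\le R_k\le R_{k-1}/2 .
\]
We also assume that the numbers
\[
\kappa_k=C_0\frac{\tau_{k-1}}{\tau_k}\log\frac1{\ell_{k-1}}=C_0\ell_{k-1}^{\e^3}\log\frac1{\ell_{k-1}}
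\]
satisfy $\prod_{k\ge1}(1+\kappa_k)\le2$.

\emph{Step 1: smoothing.} Put $\nu=(1+\e/2)/(1+\e)<1$. Choose a smooth probability density $\phi$, supported in $[-1,1]$, with $\widehat\phi(z)\ll\exp(-c|z|^\nu)$ for $|\re z|\le2$ and some $c>0$. One may take the convolution of the uniform densities on centred intervals of lengths proportional to $j^{-1/\nu}$, $j\ge1$. Put
\[
\phi_k(v)=\ell_k^{-1}\phi(v/\ell_k),\qquad\Phi_k=\phi_k*\phi_{k+1}*\cdots,\qquad F_k=F*\Phi_k,\qquad\Phi=\Phi_0 .
\]
Then $\Phi_k$ is a smooth probability density supported in $[-2\ell_k,2\ell_k]$, and
\[
F_k(v)=\sum_{\lambda\in\Sigma}e^{\lambda v}\sum_{j\ge0}p_\lambda^{(j)}(v)\frac{\widehat\Phi_k^{(j)}(\lambda)}{j!}.
\]
For $k\ge1$, let $P_k$ be the part of this sum with $|\lambda|\le(U/\ell_k)^{1+\e}$. Cauchy's estimate on circles of radius $1$ gives $|F_k-P_k|\le\eta_k\|F\|_*$ on $[-1,1]$, where
\[
\eta_k\ll\exp\big(-\tfrac c2\,U^{1+\e/2}\ell_k^{-\e\nu}\big).
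\]
Hence $10\sum_k\eta_k\le e^{-U}$ for $U\ge U_0$. Put $Q=dU$. By the first inequality in \eqref{eps}, the order of $P_k$ is
\[
\ll d\,(U/\ell_k)^{(1+\e)(1-\delta)}\le Q\,\ell_{k-1}^{-(1+\e)^2(1-\delta)},
\]
and so it is at most $QR_k\ell_{k-1}^{\theta-1}/32$ when $\ell_0$ is small.

\emph{Step 2: iteration.} Cover $B$ by intervals $I_j$ with $\sum|I_j|^\alpha\le1/Q$. Let $\mu$ put mass $|I_j|^\alpha$ at the midpoint of $I_j$ for each $j$, and define $M$ as in Lemma~\ref{lem:fill}. Put $W_0=[-h/2,h/2]$ and, for $k\ge1$,
\[
V_k=W_{k-1}+[-\ell_{k-1},\ell_{k-1}],\qquad W_k=\big(W_{k-1}+[-R_k,R_k]\big)\cap\{M\le\tau_k\}.
\]
These are compact subsets of $[-h,h]$, since $M$ is lower semicontinuous. The set $V_k$ satisfies \eqref{Vhyp} with $\ell=\ell_{k-1}$ and $\tau=\tau_{k-1}$. For $k\ge2$ this holds because $M\le\tau_{k-1}$ on $W_{k-1}$, and for $k=1$ because $1/Q\le\ell_0^\theta$ when $U_0$ is large.

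Apply Lemma~\ref{lem:fill} with $R=R_k$ and $\tau'=\tau_k$. Both $V_k\setminus\Omega$ and $(V_k+[-R_k/2,R_k/2])\setminus\Omega$ lie in $W_k$, so $\|P_k\|_{V_k}^2\le(1+\kappa_k)\|P_k\|_{W_k}^2$. Since $F_{k-1}=F_k*\phi_{k-1}$, Minkowski's inequality now gives
\[
\|F_{k-1}\|_{W_{k-1}}\le\|F_k\|_{V_k}\le(1+\kappa_k)\|F_k\|_{W_k}+5\eta_k\|F\|_* .
\]
Therefore, for every $K\ge1$,
\begin{equation}\label{iterated}
\|F*\Phi\|_{W_0}\le2\|F\|_{W_K'}+e^{-U}\|F\|_*,\qquad W_K'=W_K+[-2\ell_K,2\ell_K].
\end{equation}

\emph{Step 3: $W_K'$ almost avoids $B$.} For $0\le k\le K$, each point of $W_K'$ is within $2\ell_K+R_K+\dots+R_{k+1}\le R_k$ of $W_k$. In particular $W_K'\subset[-h,h]$. Suppose that $W_K'$ meets an interval $I_j$ with $|I_j|\ge R_K$. As $|I_j|\le Q^{-1/\alpha}<R_0$, we have $R_k\le|I_j|<R_{k-1}$ for some $1\le k\le K$. Some point of $W_k$ is then within $2|I_j|$ of the midpoint of $I_j$, so $|I_j|^\alpha\le\tau_k(2|I_j|)^\theta$. This gives
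\[
\ell_{k-1}^{-\e(\theta-\alpha)}<|I_j|^{\alpha-\theta}\le2\tau_k=2\ell_{k-1}^{-\e^2(1+\e)},
\]
which contradicts the second inequality in \eqref{eps} when $\ell_0$ is small. Hence $W_K'\cap B$ has measure at most $\sum_{|I_j|<R_K}|I_j|\le R_K^{1-\alpha}$. As $F$ is bounded on $[-1,1]$, the theorem follows on letting $K\to\infty$ in \eqref{iterated}.
\end{proof}

\section{The Birch and Swinnerton-Dyer conjecture and exceptional sets}

To treat \eqref{OBSD} alongside $S(x)$, put $S^*(x)=\sum_{p\le x}a_p/p$. We have
\[
\log\frac{N_p}{p}=-\frac{a_p}{p}+\frac1p-\frac{a_p^2}{2p^2}+O(p^{-3/2}).
\]
So \eqref{RS} and partial summation give, for some constant $c_1$,
\begin{equation}\label{logproduct}
\log\prod_{\substack{p\le x\\p\nmid\Delta_E}}\frac{N_p}{p}=-S^*(x)+\frac12\log\log x+c_1+o(1).
\end{equation}
Theorem~\ref{thm:remez} shows that a zero off the line is visible in both $S$ and $S^*$.

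\begin{theorem}\label{thm:local}
Let $0<\alpha<1$ and $\eta>0$, and suppose that $L_E(s)$ has a zero $\rho_0=\beta_0+i\gamma_0$ with $\beta_0>1+\alpha/(1+\alpha)$. Then, for all $X\ge X_0$ and every measurable $\cB$ with $m_\alpha(\cB)\le1/\log X$,
\[
\int_{[X,(1+\eta)X]\setminus\cB}S(x)^2\,\frac{dx}{x}\gg\frac{X^{2\beta_0-2}}{\log^2X}.
\]
The same bound holds for $S^*$ if $m_\alpha(\cB)\le1/\log^2X$. The number $X_0$ and the implied constant depend only on $E$, $\rho_0$, $\alpha$ and $\eta$.
\end{theorem}

\begin{proof}
Choose $\sigma\in(1,\beta_0)$ and $\delta$ with $\alpha<\delta<(\sigma-1)/(2-\sigma)$. Put
\[
\Sigma=\{0\}\cup\{\rho-1:\beta>\sigma\},\qquad\lambda_0=\rho_0-1,\qquad h=\min\big(1,\tfrac12\log(1+\eta)\big).
\]
By \eqref{density}, both Theorem~\ref{thm:remez} and Lemma~\ref{lem:isolate} apply. They provide $\Phi$ and $w$, which we take supported in $[-h/6,h/6]$. We also take the support of $\Phi$ so small that $\widehat\Phi(\lambda_0)\ne0$. Then $\Psi=\Phi*w$ is independent of $X$, and $\lambda_0$ is the only point of $\Sigma$ at which $\widehat\Psi$ does not vanish.

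Put $Y=\log X+h$, $U=\frac34\log X$ and $B=\{\log x-Y:x\in\cB\}$. For $|v|\le h$ we have $e^{Y+v}\in[X,(1+\eta)X]$, and \eqref{offline} reads
\begin{equation}\label{AF}
A(e^{Y+v})=F(v)+O(X^{\sigma-1}Y^2),\qquad F(v)=\sum_{\lambda\in\Sigma\setminus\{0\}}b_\lambda e^{\lambda v}.
\end{equation}
Here $b_\lambda$ is $-e^{\lambda Y}/\lambda$ times the multiplicity of the zero $1+\lambda$. Thus $\|F\|_*\ll X^{1/2}$ and $|b_{\lambda_0}|\gg X^{\beta_0-1}$. Since $(F*\Psi)(0)=b_{\lambda_0}\widehat\Psi(\lambda_0)$, the Cauchy--Schwarz inequality and Theorem~\ref{thm:remez} with $d=1$ give
\[
X^{\beta_0-1}\ll\|F*\Phi\|_{[-h/2,h/2]}\ll\|F\|_{[-h,h]\setminus B}+1 .
\]
As $\sigma<\beta_0$, the first assertion follows from \eqref{AF}.

For $S^*$, take $d=\lfloor(\sigma-1)Y/4\rfloor$, so that $dU<\log^2X$. Put
\[
P(v)=\sum_{j<d}\frac{(-v)^j}{Y^{j+1}}=\frac{1-(-v/Y)^d}{Y+v},\qquad
p_\lambda=\sum_{j\ge0}(-\lambda)^{-j}P^{(j)}\quad(\lambda\in\Sigma\setminus\{0\}).
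\]
Then $(p_\lambda e^{\lambda v})'=\lambda Pe^{\lambda v}$. For $|v|\le1$ and $j<d$ we have
\[
|P^{(j)}(v)|\le\frac{j!}{(Y-1)^{j+1}}\le\Big(\frac{\sigma-1}2\Big)^j .
\]
Since $|\lambda|>\sigma-1$, it follows that $\sum_j\max_{|v|\le1}|p_\lambda^{(j)}(v)|\le4$. Let
\[
G(v)=b_0+\sum_{\lambda\in\Sigma\setminus\{0\}}b_\lambda p_\lambda(v)e^{\lambda v},
\]
with the constant $b_0$ chosen so that $G(0)=S^*(e^Y)$. Then $\|G\|_*\ll X^{1/2}$, and $G'=PF'$ as distributions. On the other hand, $dS^*(e^{Y+v})=(Y+v)^{-1}\,dA(e^{Y+v})$. The function $(-v/Y)^d$ and its derivative are $O(1/X)$ on $[-1,1]$. Integrating both relations by parts and using \eqref{AF}, we obtain
\begin{equation}\label{SG}
S^*(e^{Y+v})=G(v)+O(X^{\sigma-1}Y)\qquad(|v|\le h).
\end{equation}

Now convolve the identity $F'=(Y+v)G'+(-v/Y)^dF'$ with $\Psi*\Psi$ and evaluate at $0$. The left side gives $\lambda_0b_{\lambda_0}\widehat\Psi(\lambda_0)^2$. The last term gives $O(1)$ after an integration by parts. For the remaining term, note that
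\[
(Y-y)(\Psi*\Psi)(y)=(\Psi*\Psi_1)(y),\qquad\Psi_1(y)=(Y-2y)\Psi(y).
\]
That term therefore gives $(G*\Phi*w*\Psi_1')(0)$. The function $w*\Psi_1'$ is $O(Y)$ and is supported in $[-h/2,h/2]$. So Theorem~\ref{thm:remez} yields
\[
X^{\beta_0-1}\ll Y\|G*\Phi\|_{[-h/2,h/2]}+1\ll Y\|G\|_{[-h,h]\setminus B}+1,
\]
and the second assertion follows from \eqref{SG}.
\end{proof}

\begin{cor}\label{cor:halfplane}
Let $0<\alpha<1$ and $m_\alpha(\cB)<\infty$. If $S(x)\ll_\e x^\e$ outside $\cB$ for every $\e>0$, then \eqref{halfplane} holds.
\end{cor}

\begin{proof}
Enlarging $\cB$, we may assume that it is the exponential of a union of intervals $I_j$ with $\sum|I_j|^\alpha<\infty$. Put $\cB_n=\cB\cap[e^n,e^{n+1}]$. All but finitely many $I_j$ meet at most two of the intervals $[n,n+1]$, so $\sum_nm_\alpha(\cB_n)<\infty$. Hence
\begin{equation}\label{often}
m_\alpha(\cB_n)\le1/n\quad\text{for infinitely many }n .
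\end{equation}
A zero in the half-plane \eqref{halfplane} would now contradict Theorem~\ref{thm:local}, applied to $\cB_n$ with $X=e^n$ and $\eta=1$.
\end{proof}

For the opposite implication we need the exceptional set of Gallagher \cite{Gallagher} and Sheth \cite{Sheth} to have dimension zero. A variant of their mean square argument gives this. For $\zeta(s)$, Kerr \cite{Kerr} has shown that very large values of the error term lie in few short intervals.

\begin{lemma}\label{lem:RH}
Assume the Riemann hypothesis for $L_E(s)$. Then, outside a set of dimension zero,
\[
S(x)=\frac12-r+O\Big(\frac{(\log\log x)^3}{\log x}\Big)
\]
as $x\to\infty$, and \eqref{OBSD} holds with $g=r$ and some $C>0$.
\end{lemma}

\begin{proof}
Put $D(x)=A(x)-(\frac12-r)\log x$. For an integer $n\ge3$ and $n\le u\le n+1$, formula \eqref{explicit} with $T=4^n$ gives
\[
D(e^u)=-\sum_{j=1}^{2n}D_j(u)+O(1),\qquad D_j(u)=\sum_{2^{j-1}<|\gamma|\le2^j}\frac{e^{i\gamma u}}{i\gamma}.
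\]
Trivially $D_j\ll j$. Majorising the indicator of $[n,n+1]$ by a multiple of a Fej\'er kernel, we have
\[
\int_n^{n+1}\Big|\sum_\gamma z_\gamma e^{i\gamma u}\Big|^2du\ll\sum_{|\gamma-\gamma'|\le1}|z_\gamma z_{\gamma'}|
\]
for any finite sum. Hence $\|D_j\|_{[n,n+1]}\ll j2^{-j/2}$ and $\|D_j'\|_{[n,n+1]}\ll j2^{j/2}$. In particular,
\begin{equation}\label{mean}
\int_n^{n+1}|D(e^u)|\,du\ll1 .
\end{equation}

Cut $[n,n+1]$ into intervals $I$ of length $2^{-j}$. Summing the inequality
\[
\max_I|D_j|^2\le2^j\int_I|D_j|^2+2\int_I|D_jD_j'|
\]
over $I$ gives a total of $O(j^2)$. So $|D_j|$ exceeds $j^{-2}$ on only $O(j^6)$ of these intervals. Discard those intervals, for all $n$ and all $j>(\log n)^{3/2}$. The corresponding set of $x=e^u$ has dimension zero, because
\[
\sum_{n\ge3}\ \sum_{j>(\log n)^{3/2}}j^62^{-j\alpha}<\infty\qquad\text{for every }\alpha>0 .
\]
For the remaining $u\in[n,n+1]$ we have $D(e^u)\ll1+\sum_{j\le(\log n)^{3/2}}j\ll(\log n)^3$. This is the first assertion.

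By \eqref{mean}, the integral $\int_2^\infty D(t)\,dt/(t\log^2t)$ converges absolutely. So partial summation gives
\[
S^*(x)=\Big(\frac12-r\Big)\log\log x+c_2+\frac{D(x)}{\log x}+o(1)
\]
for a constant $c_2$. The second assertion now follows from \eqref{logproduct}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:equiv}
For every elliptic curve $E/\Q$, the following are equivalent.
\begin{enumerate}
\item[(a)] The Riemann hypothesis holds for $L_E(s)$.
\item[(b)] $S(x)$ has a finite limit as $x\to\infty$ outside a set of dimension zero.
\item[(c)] Outside a set of dimension zero, $S(x)\ll_\e x^\e$ for every $\e>0$.
\item[(d)] For some $C>0$ and $g\in\R$, the asymptotic \eqref{OBSD} holds as $x\to\infty$ outside a set of dimension zero.
\end{enumerate}
When they hold, the limit in \textup{(b)} is $1/2-r$, and $g=r$ in \textup{(d)}.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:RH} shows that (a) implies (b) and (d). Clearly (b) implies (c), and (c) implies (a) on letting $\alpha\to0$ in Corollary~\ref{cor:halfplane}.

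Assume (d), with exceptional set $\cB$. By \eqref{logproduct}, $S^*(x)\ll\log\log x$ for large $x\notin\cB$. Let $0<\alpha<1$, and apply the argument for \eqref{often} with $\alpha/2$ in place of $\alpha$. It gives
\[
m_\alpha(\cB_n)\le m_{\alpha/2}(\cB_n)^2\le1/n^2
\]
for infinitely many $n$. The second part of Theorem~\ref{thm:local} then yields \eqref{halfplane}. As $\alpha$ is arbitrary, (a) follows.

Finally, two sets of finite logarithmic measure cannot cover all large $x$. So the limit in (b) and the exponent in (d) are those given by Lemma~\ref{lem:RH}.
\end{proof}

\begin{cor}
The asymptotic \eqref{OBSD}, with $g=\operatorname{rank}E(\Q)$ and some $C>0$, holds outside a set of dimension zero if and only if $L_E(s)$ satisfies the Riemann hypothesis and $r=\operatorname{rank}E(\Q)$.\qed
\end{cor}

Because Theorem~\ref{thm:local} holds for every large $X$, the hypothesis of Kim and Murty can be weakened in a second way.

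\begin{cor}
Let $\eta>0$, and let $X_n\to\infty$ be any sequence. If $S(x)$ has a finite limit as $x\to\infty$ in $\bigcup_n[X_n,(1+\eta)X_n]$, then the Riemann hypothesis holds for $L_E(s)$ and the limit is $1/2-r$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:local}, with $\cB$ empty and $\alpha$ small, excludes every zero with $\beta>1$. The union has infinite logarithmic measure, so it contains arbitrarily large points outside the exceptional set of Lemma~\ref{lem:RH}.
\end{proof}

\section{Concluding remarks}

Two stronger statements are not proved here. One is that the Riemann hypothesis for $L_E(s)$ makes $S(x)$ converge with no exceptional set. The other is that convergence outside a set of finite logarithmic measure implies the Riemann hypothesis. We comment on the second.

\begin{remark}
Suppose that some zero $\rho_0$ with $\beta_0>1$ has maximal real part. Then $S(x)\ll x^{\beta_0-1}/\log x$ by \eqref{offline}, so the bound in Theorem~\ref{thm:local} has the right order. The two bounds together show that $|S(x)|\gg X^{\beta_0-1}/\log X$ on a positive proportion of $[X,2X]$ for all large $X$. Hence, if $S(x)$ converges outside a set of finite logarithmic measure, the Riemann hypothesis can fail only through infinitely many zeros whose real parts approach a supremum that is not attained.
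\end{remark}

Density estimates cannot exclude this possibility. In the following example we correct a function off a small set by high frequencies, as in Menshov's theory (see \cite{KO}). We realise the corrections by multiplying in entire factors, an idea from \cite{DMV}.

\begin{theorem}\label{thm:example}
For each $0<\alpha\le1$ there are integers $\tilde a_p$ with $|\tilde a_p|\le2\sqrt p$ such that
\[
L(s)=\prod_p(1-\tilde a_pp^{-s}+p^{1-2s})^{-1}
\]
continues holomorphically to $\re s>1$, satisfies the density hypothesis $N(\sigma,T)\ll T^{3-2\sigma}$ for $1<\sigma\le3/2$, and vanishes at $1+\alpha/20$, although
\[
\frac1{\log x}\sum_{p\le x}\frac{\tilde a_p\log p}{p}\longrightarrow\frac12
\]
as $x\to\infty$ outside a set $\cB$ with $m_\alpha(\cB)<\infty$.
\end{theorem}

\begin{proof}
Let $K=\lceil8/\alpha\rceil$, let $u_0$ be large, and put
\[
u_k=K^{2k}u_0,\quad T_k=e^{\sqrt{u_k}},\quad M_k=T_k^{\alpha/2},\quad\vartheta_0=\frac\alpha{20},\quad\vartheta_k=\vartheta_{k-1}+\frac{10}{\sqrt{u_k}}.
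\]
Then $T_{k-1}\le T_k^{\alpha/8}$ and $\vartheta_k<\alpha/10$. Implied constants are independent of $k$ and $u_0$. Fix a probability density $\phi$, supported in $[-1,1]$, with $|\phi^{(j)}|\ll(C_1/2)^jj!^2$ for all $j$ and some $C_1\ge1$. For $k\ge1$ put
\[
\chi_k=\phi*\mathbf 1_{[u_k-1,u_{k+1}+1]},\qquad\psi_k(u)=\frac{T_k}{M_k}\sum_{n\in\Z}\phi\big(T_k(u-n/M_k)\big).
\]
So $\chi_k=1$ on $[u_k,u_{k+1}]$, and $\psi_k$ has period $1/M_k$ and mean $1$. Let $\Pi(z)=\sum_{n\le2K^2}z^n/n!$, and write $\log\Pi(z)=z+\sum_{n>2K^2}l_nz^n$ for small $z$.

\emph{Step 1: a function with small support.} Define real functions on $[0,\infty)$ by $f_0(u)=(1-e^{\vartheta_0u})/\vartheta_0$ and
\[
g_k=\frac1u\big(\chi_kf_{k-1}(\psi_k-1)\big)',\qquad
f_k'=f_{k-1}'+u\Big(g_k+\sum_{n>2K^2}l_ng_k^{*n}\Big),\qquad f_k(0)=0 .
\]
As $g_k$ is supported in $[u_k/2,2u_{k+1}]$, the series is locally finite and vanishes on $[0,u_{k+1}]$. On that interval, therefore,
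\[
f_k=f_{k-1}\cdot(1-\chi_k+\chi_k\psi_k).
\]
It follows that $f=\lim f_k$ exists, and that it vanishes on $[u_k,u_{k+1}]$ outside the support of $\psi_k$. There this support consists of $O(u_kM_k)$ intervals of length at most $2/T_k$. Since $\sum u_kM_kT_k^{-\alpha}<\infty$, we have $f(\log x)=0$ outside a set $\cB$ with $m_\alpha(\cB)<\infty$.

To estimate $f$, put
\[
\|g\|_{\vartheta,T}=\sum_{j\ge0}\frac{\sup_{u\ge0}e^{-\vartheta u}|g^{(j)}(u)|}{j!^2\,T^j}.
\]
This norm decreases in $\vartheta$ and in $T$. It satisfies
\begin{gather*}
\|g\tilde g\|_{\vartheta+\tilde\vartheta,T}\le\|g\|_{\vartheta,T}\|\tilde g\|_{\tilde\vartheta,T},\qquad
\|g'\|_{\vartheta,2T}\ll T\|g\|_{\vartheta,T},\\
\|g*\tilde g\|_{\vartheta,T}\le\|g\|_{\vartheta,T}\int_0^\infty|\tilde g(u)|e^{-\vartheta u}\,du,
\end{gather*}
the last for $g$ vanishing near $0$. We claim that
\begin{equation}\label{induction}
\|f_k-f_{k-1}\|_{\vartheta_k,2C_1T_k}\le1/T_k .
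\end{equation}
The earlier cases give $\|f_{k-1}\|_{\vartheta_{k-1},2C_1T_{k-1}}\ll1$. Also $\|\chi_k\|_{0,C_1}\ll1$ and $\|\psi_k\|_{0,C_1T_k}\ll T_k$, and division by $u$ on $u\ge1$ costs a bounded factor. Hence $\|g_k\|_{\vartheta_{k-1},2C_1T_k}\ll T_k^2$. With $\vartheta'=\vartheta_{k-1}+8/\sqrt{u_k}$, the support of $g_k$ then gives
\begin{equation}\label{gk}
\|g_k\|_{\vartheta',2C_1T_k}\ll T_k^{-2},\qquad\int_0^\infty|g_k(u)|e^{-\vartheta'u}\,du\ll u_kT_k^{-2}.
\end{equation}
So $g_k+\sum l_ng_k^{*n}$ is also $O(T_k^{-2})$ in this norm. Multiplying by $u$, passing from $\vartheta'$ to $\vartheta_k$ and integrating costs a factor $O(\sqrt{u_k})$. This proves \eqref{induction} for large $u_0$. Since $f_k=f_{k-1}$ on $[0,u_k/2]$, it follows that $f'(u)\ll e^{u/4}$.

\emph{Step 2: the zeros.} Put
\[
Z(s)=(s-\vartheta_0)\prod_{k\ge1}\Pi(\widehat g_k(s)).
\]
By \eqref{gk}, the product converges and has no zero in $\re s\ge\alpha/10$. By construction, $-Z'(s)/Z(s)=\int_0^\infty f'(u)e^{-su}\,du$ for $\re s>1/4$.

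The $n$th Fourier coefficient of $\psi_k$ is $\ll\exp(-c\sqrt{|n|M_k/T_k})$ for some $c>0$. The $j$th derivatives of $\chi_kf_{k-1}/u$ and $(\chi_kf_{k-1})'/u$ are at most $e^{O(u_k)}j!^2(4C_1T_{k-1})^j$. Expanding $\psi_k-1$ and integrating by parts repeatedly, we get, for $s=\xi+it$ with $|\xi|\le5$,
\[
|\widehat g_k(s)|\le e^{O(u_k)}\sum_{n\ne0}|n|\exp\Big(-c\sqrt{|n|M_k/T_k}-c\sqrt{|t-2\pi nM_k|/T_{k-1}}\Big),
\]
after decreasing $c$. This is always at most $e^{O(u_k)}$. It is at most $e^{-u_k}$ unless
\[
|t-2\pi nM_k|\le u_k^3T_{k-1}\quad\text{for some }1\le|n|\le u_k^3T_k/M_k,
\]
and in that case $|t|\ge|n|M_k$. So the product converges locally uniformly in $\re s>0$. By Jensen's formula on discs centred on $\re s=1$, the $k$th factor has $O(u_k)$ zeros with $\re s>0$ in each unit range of $t$. The number of its zeros with $\re s>0$ and $|t|\le T$ is therefore
\[
\ll\frac{\min(T,u_k^3T_k)}{M_k}\,u_k^4T_{k-1}\le T^{1-\alpha/4}u_k^7T_k^{-\alpha/8}.
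\]
Summing over $k$, we see that $Z$ has $O(T^{1-\alpha/4})$ such zeros, all with $\re s<\alpha/10$.

\emph{Step 3: the coefficients.} Put
\[
D(x)=\sum_{p\le x}\frac{\tilde a_p\log p}{p}-f(\log x)-\frac12\log x,
\]
and choose $\tilde a_p=\pm\lfloor\sqrt p\rfloor$ successively so that $\tilde a_pD(p-)\le0$. Each jump either lowers $|D|$ by its full size or leaves $|D|$ no larger than that size. On $[x,x+x^{2/3}]$, the continuous part of $D$ has variation $o(1)$ and each jump has size $o(1)$. The sizes of these jumps add up to $\gg x^{1/6}$, because the interval contains $\gg x^{2/3}/\log x$ primes \cite{Ingham}. So, for large $x$, we have $|D|\le|D(x)|+1$ throughout the interval and $|D|\le\max(|D(x)|,1)$ at its right end. Hence $D$ is bounded, and the stated limit holds outside $\cB$.

By partial summation, $\sum_p\tilde a_p(\log p)p^{-1-s}+Z'(s)/Z(s)$ continues holomorphically to $\re s>0$. The terms of $L'(1+s)/L(1+s)$ from higher prime powers converge absolutely there. Thus $L(1+s)$ is $Z(s)$ times a holomorphic function without zeros in $\re s>0$. Since $1-\alpha/4\le3-2\sigma$ for $\sigma\le1+\alpha/10$, the remaining assertions follow from Step 2.
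\end{proof}

We claim no functional equation or polynomial growth for these Euler products, so Theorem~\ref{thm:example} does not decide the question for elliptic curves. It does show that replacing dimension zero in Theorem~\ref{thm:equiv}(b) by the condition $m_\alpha<\infty$, for any fixed $\alpha>0$, would require more than Hasse's inequality, holomorphy and the density hypothesis.

\end{document}
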